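\documentclass{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[mathscr]{eucal}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\hd}{hd}
\DeclareMathOperator{\gd}{gd}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\GL}{GL}
\newcommand{\C}{\mathscr{C}}
\newcommand{\cF}{\mathscr{F}}
\newcommand{\cP}{\mathscr{P}}
\newcommand{\FI}{\mathrm{FI}}
\newcommand{\VI}{\mathrm{VI}}
\newcommand{\VIC}{\mathrm{VIC}}
\newcommand{\SI}{\mathrm{SI}}
\newcommand{\Z}{\mathbb{Z}}
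\newcommand{\sH}{\mathsf{H}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\ba}{\boldsymbol{\alpha}}
\newcommand{\bb}{\boldsymbol{\beta}}
\newcommand{\bg}{\boldsymbol{\gamma}}

\title[Regularity for classical groups over finite rings]{A regularity theorem for classical groups over finite rings with arbitrary coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\C$ be the stability category of the general linear groups, the symplectic groups, or the hyperbolic unitary or orthogonal groups over a finite ring. We prove that the Castelnuovo-Mumford regularity of a $\C$-module is bounded by a function of the degrees of its generators and relations. The coefficient ring is arbitrary, and the module need not be finitely generated. For $\VIC$-modules and $\SI$-modules, earlier bounds were exponential in the homological index and required a finite field and coefficients of characteristic $0$. It follows that $\C$-modules presented in finite degrees form an abelian category. We also show that in defining characteristic the bounding function grows at least quadratically, in contrast with the Church-Ellenberg bound for $\FI$-modules.
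\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Background}
Church and Ellenberg \cite{CE} proved that the $s$-th homological degree of an $\FI$-module exceeds $s$ by at most a constant, which depends only on the degrees of generators and relations. Their theorem holds over every coefficient ring and needs no finite generation. For this reason it has become a basic tool in representation stability.

Putman and Sam \cite{PS1} introduced the analogues $\VIC(R)$ and $\SI(R)$ of $\FI$ for the general linear and symplectic groups over a ring $R$. They act on the homology of congruence subgroups of arithmetic groups and of mapping class groups. For finite $R$ they are locally Noetherian over Noetherian coefficient rings \cite{PS1, PS2}, so each homological degree of a finitely generated module is finite, but this says nothing about its size. Miller and Wilson \cite[Theorems C and D]{MW} obtained bounds when $R$ is a finite field and the coefficients form a field of characteristic $0$. For a module presented in degrees $\leqslant d$ and $s\geqslant 2$, their bound on the $s$-th homological degree is $3^{s-1}d$ for $\SI(R)$ and $3^{s-1}(d+\frac12)-\frac12$ for $\VIC(R)$. Linear bounds are known for the special class of polynomial modules \cite{MPW, MPP}. For the simpler category $\VI$, regularity theorems in non-defining characteristic are due to Nagpal \cite{N}, Gan and Li \cite{GL}, and Gan and Ta \cite{GT}.

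To our knowledge, two questions about $\VIC(R)$ and $\SI(R)$ have been left open by this work. Is the regularity of a module finite? Do the degrees of generators and relations control the higher syzygies with integral coefficients, or in defining characteristic? We answer both positively for every finite ring, and treat unitary and orthogonal groups at the same time.

\subsection{General results}
Throughout the paper $\C$ is one of the categories defined in Subsection \ref{quadratic}. They include the following.

\begin{example}[The category $\VIC(R)$]
Here $R$ is any finite ring, possibly noncommutative. The objects are the modules $R^n$, and a morphism is a linear injection together with a complement of its image.
\end{example}

\begin{example}[The category $\SI(R)$]
Here $R$ is a finite commutative ring. The objects are the standard symplectic modules $R^{2n}$, and the morphisms are the linear maps preserving the forms.
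\end{example}

\begin{example}[Unitary and orthogonal categories]
The objects are the hyperbolic quadratic modules of rank $2n$ over a finite ring with involution and form parameter. Among the automorphism groups are $\mathrm{U}_{2n}(q)$ and $\mathrm{O}^+_{2n}(q)$ for all $q$, and $\mathrm{O}_{n,n}(\Z/\ell)$ for all $\ell\geqslant 2$.
\end{example}

In each case the objects are indexed by $n\geqslant 0$. A \emph{$\C$-module} is a functor $M$ from $\C$ to abelian groups. Let $H_0(M)$ be the quotient of $M$ by the images of all non-invertible morphisms, and let $H_s$ be the left derived functors of $H_0$. The \emph{degree} $\deg(M)$ is the supremum of the $n$ at which $M$ is nonzero. We put
\[
\hd_s(M)=\deg H_s(M),\qquad \gd(M)=\hd_0(M),\qquad \reg(M)=\sup_{s\geqslant0}\,(\hd_s(M)-s).
\]
We say that $M$ is \emph{presented in degrees $\leqslant d$} if $\gd(M)\leqslant d$ and $\hd_1(M)\leqslant d$.

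\begin{theorem}[Castelnuovo-Mumford regularity]\label{main}
For every $d\geqslant 0$ there is an integer $\rho_{\C}(d)$ such that every $\C$-module $M$ presented in degrees $\leqslant d$ satisfies
\[
\hd_s(M)\leqslant \rho_{\C}(d)+s\qquad\text{for all } s\geqslant 0 .
\]
\end{theorem}

\begin{remark}
The groups $H_s(M)$ of a module over a coefficient ring $k$ do not change when the $k$-linear structure is forgotten; see Subsection \ref{homologies}. So one function $\rho_\C$ serves for all $k$. We do not compute it, and the bounds of \cite{MW}, where they apply, have the advantage of being explicit.
\end{remark}

Our starting point is an idea of Li \cite[Theorem 1.5]{Li}: a regularity bound for the shifted module $S_aM$ can be carried back to $M$ at a cost of $a$. Li's argument needs the shift to preserve projective modules and not to raise their generating degrees. This fails for $\C$. Nevertheless the conclusion survives.

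\begin{theorem}\label{shift theorem}
For every $\C$-module $M$ and every $a\geqslant 0$,
\[
\reg(M)\leqslant a+\max\{\reg(S_aM),\,-1\}.
\]
In particular, $\reg(M)\leqslant\deg(M)$.
\end{theorem}

In general the shifts of $M$ are no simpler than $M$. We therefore prove a relative form of Theorem \ref{shift theorem} (Proposition \ref{comparison}) and apply it to certain quotients of the shifts, which we call \emph{local shifts}. The top nonvanishing local shifts are annihilated by difference operators, and so can be compared with polynomial functors. Reassembling them gives a module of finite regularity that approximates $M$ up to modules of smaller complexity.

Let $\rho_\C(d)$ from now on denote the least possible constant in Theorem \ref{main}. The corresponding function for $\FI$ is linear in $d$. Here it need not be.

\begin{theorem}\label{lower bound}
Suppose that the finite ring defining $\C$ has prime characteristic $p$. Then there is $c>0$ with $\rho_\C(d)\geqslant cd^2$ for all large $d$. The bound is attained by modules with coefficients in $\mathbb F_p$.
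\end{theorem}

\subsection{Application in representation stability theory}
Following \cite{MPP}, call $\C$ \emph{degree-wise coherent} if, in a module presented in finite degrees, every submodule generated in finite degrees is presented in finite degrees.

\begin{corollary}\label{main corollary}
\leavevmode
\begin{enumerate}
\item The $\C$-modules presented in finite degrees are closed under kernels, cokernels and extensions, and $\C$ is degree-wise coherent.
\item Every finitely generated $\VIC(R)$-module or $\SI(R)$-module over a commutative Noetherian ring has finite regularity.
\end{enumerate}
\end{corollary}

\begin{remark}
For finite fields and coefficients of characteristic $0$, statement (1) for $\VIC$ and $\SI$ is \cite[Corollary 2.36]{MW}. Degree-wise coherence is the algebraic hypothesis of the general stability theorem \cite[Theorem A]{MPP}. That hypothesis can now be dropped whenever the quotient groups there are $\GL_n(R)$ or $\mathrm{Sp}_{2n}(R)$ for a finite ring $R$.
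\end{remark}

\subsection{Organization}
Section 2 introduces the categories and a complex computing homologies. In Section 3 we compare a module with its shifts and prove Theorem \ref{shift theorem}. Section 4 develops difference operators and treats the modules annihilated by them. Theorem \ref{main} is proved in Section 5. Corollary \ref{main corollary} and Theorem \ref{lower bound} are proved in Section 6.

\section{Preliminaries}

\subsection{Quadratic modules}\label{quadratic}
We use the language of \cite{Bak}. Fix a nonzero finite ring $\Lambda$ with an involution $a\mapsto\bar a$, a sign $\epsilon=\pm1$, and an additive subgroup $\Gamma$ with
\[
\{a-\epsilon\bar a\mid a\in\Lambda\}\subseteq\Gamma\subseteq\{a\mid a+\epsilon\bar a=0\},\qquad \bar a\Gamma a\subseteq\Gamma\quad(a\in \Lambda).
\]
A \emph{form} on a finite right $\Lambda$-module $X$ is a pair $(b,q)$. Here $b:X\times X\to\Lambda$ is additive in the first variable and linear in the second, $q:X\to\Lambda/\Gamma$, and
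\begin{gather*}
b(y,x)=\epsilon\,\overline{b(x,y)},\qquad q(xa)=\bar a\,q(x)\,a,\qquad q(x+y)=q(x)+q(y)+b(x,y),\\
b(x,x)=c+\epsilon\bar c\quad\text{for } c\in q(x).
\end{gather*}
A \emph{quadratic module} is a finite module with a form, which may be degenerate. Direct sums of quadratic modules are orthogonal. A submodule is \emph{isotropic} if $b$ and $q$ vanish on it.

Let $\sE=v\Lambda\oplus w\Lambda$ be the hyperbolic plane, with $v\Lambda$ and $w\Lambda$ isotropic and $b(v,w)=1$. We fix a quadratic module $\sH$ in one of two ways.
\begin{enumerate}
\item[(I)] $\sH=\sE$.
\item[(II)] $\Lambda=R\times R^{\mathrm{op}}$ with the exchange involution, $\epsilon=1$, and $\sH=v\eta\Lambda\oplus w\bar\eta\Lambda$ with $\eta=(1,0)$. In this case $\sE\cong\sH^2$.
\end{enumerate}
In both cases $\sH$ is a free module, $b$ is nonsingular on it, and it is the direct sum of two isotropic submodules.

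\begin{definition}
A \emph{space} is a quadratic module $V$ isomorphic to some $\sH^n$. Its \emph{genus} is $|V|=n$. The category $\C$ has the spaces as objects and the form-preserving linear maps, called \emph{embeddings}, as morphisms. A \emph{subspace} of a quadratic module is a submodule that is a space.
\end{definition}

Case (II) gives $\VIC(R)$. Case (I) with $\Lambda=R$ commutative, trivial involution, $\epsilon=-1$ and $\Gamma=R$ gives $\SI(R)$.

For a free module $V$ put $V^*=\Hom_\Lambda(V,\Lambda)$. If $V$ is a space, then $u\mapsto u^\flat=b(u,-)$ is a bijection $V\to V^*$, and $L\mapsto L^\flat$ matches the submodules of $V$ with those of the left module $V^*$. Write $v_1,\dots,v_n$ for the copies of $v$ in $\sE^n$, and $Z_n$ for their span. We need three elementary facts, in which $V$ is a space.
\begin{enumerate}
\item[(Q1)] Every linear automorphism of $Z_n$ extends to an automorphism of $\sE^n$.
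\item[(Q2)] For $u\in V$ and $c\in q(u)$, the formulas $x\mapsto x+v\,b(u,x)$ for $x\in V$, $v\mapsto v$ and $w\mapsto w-u\epsilon-v\bar c$ define an automorphism of $V\oplus\sE$.
\item[(Q3)] There are a linear automorphism $\tau$ of $V$ changing the sign of the form, and an isomorphism $V\oplus V\cong\sE^n$ carrying $\{(x,\tau x)\}$ onto $Z_n$.
\end{enumerate}
For (Q3), write $V=P\oplus P'$ with $P,P'$ isotropic and let $\tau=1\oplus(-1)$. The graph of $\tau$ is free and isotropic, and it has the isotropic complement $P'\oplus P$. Choose dual bases of these two submodules.

\subsection{Subspaces}
If $U$ is a subspace of a quadratic module $X$, then $X=U\oplus U^\perp$. The next lemma is a form of Witt cancellation. We include a counting proof in the style of Lov\'asz \cite{Lo}.

\begin{lemma}\label{cancellation}
If $X$ contains a subspace of genus $n\geqslant|U|$, then $U^\perp$ contains a subspace of genus $n-|U|$. In particular, if $X$ is a space, then $U^\perp$ is a space of genus $|X|-|U|$.
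\end{lemma}

\begin{proof}
Let $Y$ be the underlying module of $\sH^{n-|U|}$, and let $G$ be the finite abelian group of all forms on $Y$. For a quadratic module $X'$, let $\nu(X')\in\mathbb C[G]$ be the sum, over all linear maps $Y\to X'$, of the pulled-back forms. Then $\nu(X'\oplus X'')=\nu(X')\nu(X'')$.

Write $\sH=P\oplus P'$ with $P,P'$ isotropic. The form pulled back along $(\varphi,\varphi'):Y\to P\oplus P'$ is biadditive in $(\varphi,\varphi')$. Apply a character of $G$ and sum over $\varphi'$. The result is nonnegative for every $\varphi$ and positive for $\varphi=0$. So no character vanishes on $\nu(\sH)$, and $\nu(\sH)$ is invertible.

Now $U\oplus U^\perp\cong\sH^n\oplus X_0$ for some $X_0$, whence $\nu(U^\perp)=\nu(\sH^{n-|U|}\oplus X_0)$. The coefficient of the form of $\sH^{n-|U|}$ on the right is positive, so $\sH^{n-|U|}$ embeds in $U^\perp$. The last assertion follows by comparing cardinalities.
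\end{proof}

The \emph{colength} of a submodule $L\subseteq V$ is the length of $V/L$.

\begin{lemma}\label{colength}
A submodule of colength $c$ in a space $V$ contains a subspace of genus at least $|V|-c$.
\end{lemma}

\begin{proof}
By induction we may assume $c=1$. Let $\pi:V=\sH^n\to V/L$ be the projection. It is nonzero, hence surjective, on an isotropic summand $P$ of one copy of $\sH$. The sum $V'$ of the other copies is free, so $\pi|_{V'}=\pi\lambda$ for some $\lambda:V'\to P$. Then $x\mapsto x-\lambda x$ embeds $V'$ in $L$.
\end{proof}

\subsection{Homologies of representations}\label{homologies}
A \emph{marked space} is a pair $(V,L)$ consisting of a space and a submodule. A subspace $W\subseteq V$ is \emph{full} (for $L$) if $W^\perp\subseteq L$. In that case
\[
L=(L\cap W)\oplus W^\perp,\qquad W/(L\cap W)\cong V/L .
\]
The full subspaces form an upward closed poset $\cP(V,L)$, and its elements below $W$ form $\cP(W,L\cap W)$. For a functor $\cF$ from $\cP(V,L)$ to abelian groups, define a complex by
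\[
K_s(V,L;\cF)=\bigoplus_{W_0\subsetneq\dots\subsetneq W_s=V}\cF(W_0),
\]
where all $W_j$ are full. The differential is the alternating sum of the maps omitting $W_0,\dots,W_{s-1}$.

For full $W_0\subseteq W$ put $K[W_0,W;\cF]=K(W,W\cap W_0^\perp;\cF)$. This is the complex built from the subspaces between $W_0$ and $W$. For constant $\cF$ it is acyclic unless $W_0=W$, because the intervals $[W_0,W]$ and $[W_0,W)$ both have a least element. We call a complex \emph{$n$-connective} if it has no homology in degrees $<n$.

For a $\C$-module $M$ put $K(M)(V)=K(V,V;M)$. This is exact in $M$, and its zeroth homology is $H_0(M)(V)$. For the representable module $P_U=\Z[\C(U,-)]$ it is the sum of the complexes $K[f(U),V;\Z]$ over all embeddings $f:U\to V$, so it has no higher homology. The same holds with any coefficient ring in place of $\Z$. Hence $K(M)$ computes $H_s(M)$, whatever the coefficient ring. Thus
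\[
\reg(M)\leqslant\rho\iff K(M)(V)\text{ is $(|V|-\rho)$-connective for every }V .
\]
As usual, $M$ is presented in degrees $\leqslant d$ if and only if it is the cokernel of a map between direct sums of modules $P_U$ with $|U|\leqslant d$.

\begin{lemma}\label{devissage}
Let $\varphi:M\to T$ be a map of $\C$-modules presented in finite degrees.
\begin{enumerate}
\item $\coker\varphi$ is presented in finite degrees.
\item If $\hd_2(\coker\varphi)<\infty$, then $\gd(\ker\varphi)<\infty$.
\item If $T$ and $\coker\varphi$ have finite regularity, then $\ker\varphi$ is presented in finite degrees. If $\ker\varphi$ also has finite regularity, then so does $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $I$ be the image, so that $\gd(I)\leqslant\gd(M)$. All statements follow from the long exact sequences of $0\to I\to T\to\coker\varphi\to0$ and $0\to\ker\varphi\to M\to I\to0$. In particular these give
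\begin{align*}
\hd_s(I)&\leqslant\max\{\hd_s(T),\,\hd_{s+1}(\coker\varphi)\},\\
\hd_s(\ker\varphi)&\leqslant\max\{\hd_s(M),\,\hd_{s+1}(I)\}.\qedhere
\end{align*}
\end{proof}

\section{Regularity under shift functors}

\subsection{A recursive technique}
The \emph{shift functor} $S_a$ is defined by $(S_aM)(V)=M(\sH^a\oplus V)$. The following proposition replaces the recursion of \cite[Section 4]{Li}. For constant coefficients it is a homological connectivity statement of the kind proved by Charney \cite{Ch} and by van der Kallen and Looijenga \cite{KL}.

\begin{proposition}\label{comparison}
Let $(V,L)$ be a marked space, $\cF$ a functor on $\cP(V,L)$, and $a\geqslant0$, $\rho\geqslant-1$ integers. Suppose that
\begin{enumerate}
\item $L$ contains a subspace of genus at least $|V|-a$;
\item $K[W_0,W;\cF]$ is $(|W|-a-\rho)$-connective for all full $W_0\subseteq W$ with $|W_0|=a$.
\end{enumerate}
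Then $K(V,L;\cF)$ is $(|V|-a-\rho)$-connective. In particular, if (1) holds and $\cF$ is constant, then $K(V,L;\cF)$ is $(|V|-a)$-connective.
\end{proposition}

\begin{proof}
The last assertion is the case $\rho=0$. We use induction on $|V|$ and then on the length of $L$, for all $\cF$, $a$ and $\rho$ at once.

If $|V|<a$, then $|V|-a-\rho\leqslant0$ and there is nothing to prove. Otherwise choose a subspace $U\subseteq L$ of genus $|V|-a$. If $L=U$, then our complex is $K[U^\perp,V;\cF]$, and (2) applies. So assume $L\neq U$, and choose a maximal submodule $L'$ of $L$ containing $U$. By induction the subcomplex $K(V,L';\cF)$ is $(|V|-a-\rho)$-connective. It remains to treat the quotient.

A chain surviving in the quotient has a largest member $W$ that is not full for $L'$, and $W\neq V$. Filter the quotient by $|W|$. Cut each chain at $W$ and intersect the members above $W$ with $W^\perp$. This identifies the associated graded complex with the direct sum, over $W\in\cP(V,L)\setminus\cP(V,L')$, of the complexes
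\begin{equation}\label{pieces}
K(W,L\cap W;\cF)\otimes K(W^\perp,L'\cap W^\perp;\Z)
\end{equation}
with degrees raised by $1$.

Since $L=(L\cap W)\oplus W^\perp$, Lemma \ref{cancellation} shows that $(W,L\cap W)$ satisfies (1). It inherits (2). So the first factor of \eqref{pieces} is $(|W|-a-\rho)$-connective by induction.

Since $W^\perp$ lies in $L$ but not in $L'$, the submodule $L'\cap W^\perp$ has colength $1$ in $W^\perp$. By Lemma \ref{colength} and induction, the second factor is $(|V|-|W|-1)$-connective. Induction is available here because either $|W^\perp|<|V|$, or $W=0$ and $L'$ is shorter than $L=V$.

The second factor consists of free abelian groups. By the K\"unneth formula, \eqref{pieces} with degrees raised by $1$ is $(|V|-a-\rho)$-connective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{shift theorem}]
Take $L=V$ and $\cF=M$. For $|W_0|=a$ we have $K[W_0,W;M]\cong K(S_aM)(W\cap W_0^\perp)$, which gives the inequality. If $\deg(M)$ is a nonnegative integer, take $a=\deg(M)+1$, so that $S_aM=0$.
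\end{proof}

\subsection{Local shifts}
For a $\C$-module $M$ and a marked space $(V,L)$, put
\[
M\langle V,L\rangle=\coker\Big(\bigoplus_{W\subseteq V\text{ not full}}M(W)\longrightarrow M(V)\Big).
\]
For an embedding $f:V\to V'$ let $f_*L=f(L)\oplus f(V)^\perp$. A subspace $W\subseteq V$ is full for $L$ if and only if $f(W)$ is full for $f_*L$. So $f$ induces a map $M\langle V,L\rangle\to M\langle V',f_*L\rangle$.

\begin{definition}
The \emph{local shift} of $M$ at $(V,L)$ is the $\C$-module
\[
(S_{V,L}M)(U)=M\langle V\oplus U,\,L\oplus U\rangle .
\]
\end{definition}

The functor $S_{V,L}$ is right exact and commutes with direct sums. For $L=V=\sH^a$ it is $S_a$.

\begin{lemma}\label{permutation}
Let $X$ be a free $\Lambda$-module of length $\ell$ and let $k$ be a ring. The $\C$-module $V\mapsto k[\Hom_\Lambda(X,V)]$ has regularity at most $\ell$.
\end{lemma}

\begin{proof}
A subspace contains the image of $\varphi:X\to V$ if and only if it is full for $\varphi(X)^\perp$. So the complex computing homologies at $V$ is $\bigoplus_\varphi K(V,\varphi(X)^\perp;k)$. The quotient $V/\varphi(X)^\perp$ embeds semilinearly in $X^*$, so it has length at most $\ell$. Apply Lemma \ref{colength} and Proposition \ref{comparison}.
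\end{proof}

\begin{lemma}\label{shift presented}
If $M$ is presented in finite degrees, then so is $S_{V,L}M$.
\end{lemma}

\begin{proof}
The group $(S_{V,L}P_W)(U)$ is free on the embeddings $W\to V\oplus U$ with full image. Whether a linear map is such an embedding does not change on composing with an embedding $U\to U'$. Hence $S_{V,L}P_W$ is a direct summand of $U\mapsto\Z[\Hom_\Lambda(W,V\oplus U)]$. By Lemma \ref{permutation} its regularity is at most the length of $W$. Now apply $S_{V,L}$ to a presentation of $M$ and use Lemma \ref{devissage}(1).
\end{proof}

\subsection{Polynomial functors}
Let $\Theta$ be an abelian group and $m\geqslant0$. For a finitely generated free $\Lambda$-module $Y$, let $F_{m,\Theta}(Y)$ be the group of maps $(Y^*)^m\to\Theta$ that are additive in each variable. This is a covariant functor with respect to all linear maps. It and its subfunctors restrict to $\C$-modules.

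\begin{proposition}\label{polynomial}
Every subfunctor $T$ of $F_{m,\Theta}$ satisfies $\reg(T)\leqslant m$.
\end{proposition}

\begin{proof}
Fix a space $V$. We first claim that for every functor $G$ from finitely generated free modules to abelian groups, the complex $K(V,V;W\mapsto G(V/W))$ is $|V|$-connective. Resolving $G$ by sums of representable functors, we may assume $G(Y)=\Z[Y^r]$.

An element of $(V/W)^r\cong(W^\perp)^r$ is the same, by means of $\flat$, as a linear map $W^\perp\to Z_r$. Enlarging $W$ corresponds to restricting this map. The graphs of these maps are exactly the subspaces of the quadratic module $V\oplus Z_r$. Taking orthogonal complements in $V\oplus\sE^r$ therefore identifies our complex with $K(V\oplus\sE^r,V\oplus Z_r;\Z)$. The claim follows from Proposition \ref{comparison} with $a=|\sE^r|$.

Next we use the method of Dold and Puppe \cite{DP}. For a subspace $W$ put $Y=V/W$. The cochain complex $V\to Y$, placed in degrees $0$ and $1$, is homotopy equivalent to $W$. The associated cosimplicial module has terms $V\oplus Y^j$, and its codegeneracies are the projections omitting one copy of $Y$. It is cosimplicially homotopy equivalent to the constant object $W$. Applying $T$ and normalizing gives an exact sequence
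\[
0\to T(W)\to N^0(V/W)\to N^1(V/W)\to\cdots,
\]
natural in $W$. Here $N^j(Y)$ is the intersection of the kernels of the $j$ codegeneracies on $T(V\oplus Y^j)$.

An element of $T(V\oplus Y^j)$ is determined by its values on $m$-tuples of functionals, each supported on a single summand. For $j>m$ every such tuple misses a copy of $Y$, so $N^j=0$. By the claim, $K(T)(V)$ is $(|V|-m)$-connective.
\end{proof}

\section{Modules of finite order}

\subsection{Difference operators}
Let $M$ be a $\C$-module and $Y\subseteq M(V)$ a subgroup. A homomorphism $g:M(V)\to M(V')$ is \emph{eventually zero on $Y$} if, for some $r$, the map $M(V')\to M(V'\oplus\sH^r)$ annihilates all of $g(Y)$. It is important that $r$ does not depend on the element of $Y$.

A \emph{word} on $V$ is a sequence $\ba=\alpha_1\cdots\alpha_n$ of \emph{letters} $\alpha_i\in V^*$, with $n\geqslant0$. It defines an embedding
\[
\sigma_{\ba}:V\to V\oplus\sE^n,\qquad x\mapsto x+\sum_iv_i\,\alpha_i(x).
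\]
For $I\subseteq\{1,\dots,n\}$, let $\ba_I$ be obtained by replacing the letters outside $I$ by $0$. Put
\[
\partial_{\ba}=\sum_I(-1)^{n-|I|}\sigma_{\ba_I}:\ M(V)\longrightarrow M(V\oplus\sE^n).
\]
We say that $\ba$ \emph{kills} $Y$ if $\partial_{\ba}$ is eventually zero on $Y$. The operator $\partial_{\ba}$ vanishes if some letter is $0$. For an embedding $f:V\to V'$ and a word $\bb$ on $V'$,
\begin{equation}\label{naturality}
\partial_{\bb}\,f=(f\oplus1)\,\partial_{\bb\circ f}.
\end{equation}
If $\bb$ is a word on $V$, extended by zero to $V\oplus\sE^n$, then $\partial_{\bb}\partial_{\ba}$ is the operator of the concatenated word $\ba\bb$.

\begin{lemma}\label{words}
Let $Y\subseteq M(V)$ be a subgroup.
\begin{enumerate}
\item If a word kills $Y$, then so does any word obtained from it by permuting letters, inserting letters, or multiplying letters by elements of $\Lambda$.
\item If $\bg\alpha^a$ and $\bg\beta^a$ kill $Y$, then so does $\bg(\alpha+\beta)^{2a}$. Here exponents denote repeated letters.
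\item If all words of length $m+1$ kill $Y$, then $\partial_{\alpha_1\cdots\alpha_m}$ is additive in each letter, modulo maps that are eventually zero on $Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Extend $[\ba]\mapsto\sigma_{\ba}$ linearly to the group ring $\Z[(V^*)^r]$. Let $\mathfrak a_r$ consist of the elements whose operator is eventually zero on $Y$. By (Q2), applied to each copy of $\sE$, it is an ideal. By (Q1) it is stable under $\GL_r(\Lambda)$. An element lies in $\mathfrak a_r$ if and only if its image under $(V^*)^r\subseteq(V^*)^{r+1}$ lies in $\mathfrak a_{r+1}$.

For a column $c\in\Lambda^r$ and a letter $\alpha$, write $c\alpha\in(V^*)^r$ for their product. The operator $\partial_{\ba}$ corresponds to $\prod_i([d_i\alpha_i]-1)$, where the $d_i$ are distinct standard basis vectors. We claim that if $\alpha_1\cdots\alpha_n$ kills $Y$, then
\begin{equation}\label{substitution}
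\prod_{i=1}^n([c_i\alpha_i]-1)\in\mathfrak a_r\qquad\text{for all } r\text{ and all }c_1,\dots,c_n\in\Lambda^r .
\end{equation}
Work in $\Lambda^{r+n}$ and let $d_1,\dots,d_n$ be the last $n$ basis vectors. For any $\delta_i\in\{0,1\}$, some element of $\GL_{r+n}(\Lambda)$ sends each $d_i$ to $d_i+\delta_ic_i$. Hence $\prod_i([(d_i+\delta_ic_i)\alpha_i]-1)\in\mathfrak a_{r+n}$. Now multiply the identities
\[
[d_i\alpha_i]\,([c_i\alpha_i]-1)=([(d_i+c_i)\alpha_i]-1)-([d_i\alpha_i]-1)
\]
and cancel the units $[d_i\alpha_i]$. This proves \eqref{substitution}, and (1) follows.

For (2), expand each of the last $2a$ factors using
\[
[d(\alpha+\beta)]-1=([d\alpha]-1)+[d\alpha]([d\beta]-1).
\]
Every resulting term contains at least $a$ factors of the first kind or at least $a$ of the second kind. So it lies in the ideal by \eqref{substitution}.

For (3), the failure of additivity in one letter is obtained by replacing one factor with $([d\alpha]-1)([d\beta]-1)$. The resulting product of $m+1$ factors lies in $\mathfrak a_m$ by \eqref{substitution}.
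\end{proof}

\begin{lemma}\label{rigidity}
Suppose that every word of length $1$ kills $Y\subseteq M(V)$. Then for any two embeddings $f,f':V\to V'$, the difference of the induced maps is eventually zero on $Y$.
\end{lemma}

\begin{proof}
Write $f\sim f'$ for the conclusion. We have
\[
\sigma_{\alpha_1\cdots\alpha_n}-\sigma_{\alpha_1\cdots\alpha_{n-1}0}=(\sigma_{\alpha_1\cdots\alpha_{n-1}}\oplus1)\,\partial_{\alpha_n}.
\]
Hence every $\sigma_{\ba}$ is equivalent to the standard inclusion.

Consider the embedding $j:V\to V\oplus V\oplus V$ given by $j(x)=(x,x,\tau x)$. By (Q3) it has the form $\sigma_{\ba}$, after the last two summands are identified with $\sE^n$. So $j$ is equivalent to the inclusion of the first summand. By symmetry it is also equivalent to the inclusion of the second. It follows that $f\sim f'$ whenever $f(V)\perp f'(V)$. In general, compare both $f$ and $f'$ with the inclusion of the second summand of $V'\oplus V$.
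\end{proof}

\subsection{Regularity of modules of finite order}

\begin{definition}
A $\C$-module $M$ has \emph{order $\leqslant m$}, where $m\geqslant-1$, if for every space $V$ all words of length $m+1$ kill $M(V)$.
\end{definition}

This property passes to submodules and quotients. If $\gd(M)\leqslant d$, then by \eqref{naturality} it suffices to check it for $|V|\leqslant d$. The next theorem is related to the results on polynomial modules in \cite{MPW, MPP}, where polynomiality is defined differently. Its first two steps adapt the use of the derivative of an $\FI$-module in \cite{CE, G}.

\begin{theorem}\label{finite order}
A $\C$-module of finite order that is presented in finite degrees has finite regularity.
\end{theorem}

\begin{proof}
Let $M$ have order $\leqslant m$, choose $d\geqslant0$ with $\gd(M)\leqslant d$, and use induction on $m$. If $m=-1$, there is an $r$ such that $M(V)\to M(V\oplus\sH^r)$ is zero for all $|V|\leqslant d$. Then $M$ has finite degree, and Theorem \ref{shift theorem} applies.

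Let $m\geqslant0$, and put $M'=M(-\oplus\sE^m)$. For every word $\ba$ of length $m$ on a space $V$, all words of length $1$ kill the subgroup $\partial_{\ba}M(V)\subseteq M'(V)$. So Lemma \ref{rigidity} applies to this subgroup.

\smallskip
\emph{Step 1: the cokernel $DM$ of $M\to S_1M$ has order $\leqslant m-1$.} Let $\ba$ be a word of length $m$ on $V$, extended by zero to $\sH\oplus V$. Let $V_1$ be a second copy of $\sH\oplus V$, and compare the two inclusions into $(\sH\oplus V)\oplus V_1$. By Lemma \ref{rigidity}, for some $r$ the image of $\partial_{\ba}M(\sH\oplus V)$ in $M'(\sH\oplus V\oplus V_1\oplus\sH^r)$ comes from $M'(V_1\oplus\sH^r)$. It does not involve the first summand $\sH$, so it is zero in $DM$.

\smallskip
\emph{Step 2: we may assume that all embeddings act injectively on $M$.} By Lemmas \ref{shift presented} and \ref{devissage}(1), $DM$ is presented in finite degrees. By induction it has finite regularity. By Lemma \ref{devissage}(2), the kernel of $M\to S_1M$ is generated in finite degrees. Non-invertible embeddings act as zero on this kernel, so it has finite degree.

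Consequently all embeddings out of $V$ act injectively once $|V|$ is large. The submodule $M_{\mathrm{tor}}$ of elements annihilated by some embedding therefore has finite degree, and hence finite regularity. The quotient $M/M_{\mathrm{tor}}$ is presented in finite degrees, and we replace $M$ by it.

\smallskip
\emph{Step 3: a map to a polynomial functor.} Let $\Theta=\varinjlim_nM'(\sH^n)$. For $x\in M(V)$ and $\ba\in(V^*)^m$, let $s_x(\ba)\in\Theta$ be the image of $\partial_{\ba}x$ under an embedding $V\to\sH^n$. By Lemma \ref{rigidity} this does not depend on the embedding. By Lemma \ref{words}(3), $s_x$ lies in $F(V)$, where $F=F_{m,\Theta}$. By \eqref{naturality}, $s:M\to F$ is a map of $\C$-modules.

For a free module $Y$, regard $\ba\in(Y^*)^m$ as a linear map $Y\to\Lambda^m$. For $t\in F(Y)$ put
\[
t_{\ba}=\sum_I(-1)^{m-|I|}F(\ba_I)\,t\ \in F(\Lambda^m).
\]
For a linear map $g:Y\to Y'$ and $\bb\in(Y'^*)^m$, we have $(F(g)t)_{\bb}=t_{\bb\circ g}$. If $V$ is a space, $t\in F(V)$, and $\iota:\Lambda^m\to V\oplus\sE^m$ is the inclusion of $Z_m$, then
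\begin{equation}\label{top difference}
\partial_{\ba}t=F(\iota)\,t_{\ba}.
\end{equation}
Indeed, evaluate on functionals $\beta_1,\dots,\beta_m$ and expand by additivity. Only the terms involving every $\alpha_i$ survive the alternating sums. So both sides equal
\[
\sum_{\pi}t\big(\beta_1(v_{\pi(1)})\alpha_{\pi(1)},\ \dots,\ \beta_m(v_{\pi(m)})\alpha_{\pi(m)}\big),
\]
where $\pi$ runs over the permutations of $\{1,\dots,m\}$.

Let $\Xi\subseteq F(\Lambda^m)$ be generated by the elements $(s_x)_{\ba}$, for all $V$, $x\in M(V)$ and $\ba$. Since $\gd(M)\leqslant d$, those with $V=\sH^d$ suffice. Define
\[
T(Y)=\{t\in F(Y)\mid t_{\ba}\in\Xi\text{ for all }\ba\in(Y^*)^m\}.
\]
This is a subfunctor of $F$ containing the image of $s$. By Proposition \ref{polynomial}, $\reg(T)\leqslant m$.

\smallskip
\emph{Step 4: the kernel and cokernel of $s:M\to T$ have order $\leqslant m-1$.} If $s_x=0$, then $\partial_{\ba}x=0$ for all words of length $m$, by Step 2. This settles the kernel.

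Let $t\in T(V)$ and $\ba\in(V^*)^m$. Write $t_{\ba}=\sum_j(s_{x_j})_{\bg_j}$ with $x_j\in M(\sH^d)$. By \eqref{top difference}, in $T(V\oplus\sH^d\oplus\sE^m)$ we have
\[
\partial_{\ba}t=\sum_j\partial_{\bg_j}s_{x_j}=s\Big(\sum_j\partial_{\bg_j}x_j\Big).
\]
So $\ba$ kills $(\coker s)(V)$, with $r=d$.

\smallskip
By Lemma \ref{devissage}(1) and induction, $\coker s$ has finite regularity. By Lemma \ref{devissage}(3) and induction, so does $\ker s$, and hence so does $M$.
\end{proof}

\section{Upper bounds of homological degrees}

\subsection{The rank of a module}
Let $(V,L)$ be a marked space and $\ba=u_1^\flat\cdots u_n^\flat$ a word. A direct computation shows that the orthogonal complement of $\sigma_{\ba}(V)$ in $V\oplus\sE^n$ projects onto the submodule $\sum_iu_i\Lambda$ of $V$. Therefore $\sigma_{\ba}(V)$ is full for $L\oplus\sE^n$ if and only if all letters lie in $L^\flat$. In that case $(\sigma_{\ba})_*L=L\oplus\sE^n$.

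We say that a word \emph{avoids} $L$ if none of its letters lies in $L^\flat$.

\begin{lemma}\label{vanishing}
For a subgroup $Y\subseteq M(V)$, the following are equivalent.
\begin{enumerate}
\item The image of $Y$ in $M\langle V\oplus\sH^r,L\oplus\sH^r\rangle$ is zero for some $r$.
\item Some word avoiding $L$ kills $Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $\ba$ avoids $L$ and kills $Y$. After adding a fixed number of copies of $\sH$, each $y\in Y$ becomes a signed sum of the elements $\sigma_{\ba_I}y$ with $I\neq\emptyset$. These come from subspaces that are not full, so (1) holds.

Conversely, assume (1). For each subspace $W\subseteq V\oplus\sH^r$ that is not full, choose $u_W\in W^\perp$ outside $L\oplus\sH^r$. Let $\bb$ be the word formed by all the $u_W^\flat$. For each such $W$, some letter of $\bb$ vanishes on $W$, so $\partial_{\bb}$ annihilates the image of $M(W)$ by \eqref{naturality}. Hence it annihilates the image of $Y$. The restriction of $\bb$ to $V$ avoids $L$ and kills $Y$.
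\end{proof}

\begin{definition}
A $\C$-module $M$ has \emph{rank $\leqslant e$}, where $e\geqslant-1$, if for every marked space $(V,L)$ of colength greater than $e$, some word avoiding $L$ kills $M(V)$.
\end{definition}

It suffices to check colength exactly $e+1$, since a word avoiding $L$ avoids every submodule of $L$. Taking $L=V$ shows that a module of rank $\leqslant-1$ has order $\leqslant-1$.

If $\gd(M)\leqslant d$, then $M$ has rank at most the length of $\sH^d$. Indeed, a full subspace surjects onto $V/L$. So for larger colength no subspace of genus $\leqslant d$ is full, and $M\langle V,L\rangle=0$.

\begin{lemma}\label{nilpotence}
Let $M$ have rank $\leqslant e$, and let $(V,L)$ have colength $e$. Then there is an $m$ with the following property. For every word $\bg$ of length $m$ with letters in $L^\flat$, the image of $\partial_{\bg}M(V)$ in
\[
M\langle V\oplus\sE^m\oplus\sH^r,\ L\oplus\sE^m\oplus\sH^r\rangle
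\]
is zero for some $r$.
\end{lemma}

\begin{proof}
Regard words as monomials in the polynomial ring over $\mathbb Q$ with one variable $y_\alpha$ for each $\alpha\in V^*$. By Lemma \ref{words}(1), the words killing $M(V)$ are the monomials of a monomial ideal $\mathfrak m$. Let $\mathfrak p_1,\dots,\mathfrak p_l$ be its minimal primes, with $l=0$ if $\mathfrak m$ is the unit ideal. Choose $m$ with $(\mathfrak p_1\cdots\mathfrak p_l)^m\subseteq\mathfrak m$.

Each $\mathfrak p_j$ is generated by the variables indexed by a subset $A_j\subseteq V^*$. By minimality, $\alpha\in A_j$ if and only if some power of $y_\alpha$, multiplied by some monomial outside $\mathfrak p_j$, lies in $\mathfrak m$. Clearly $0\in A_j$. By Lemma \ref{words}(1) and (2), $A_j$ is closed under scalar multiplication and addition. So $A_j=L_j^\flat$ for a submodule $L_j\subseteq V$.

No word avoiding $L_j$ kills $M(V)$, since $\mathfrak m\subseteq\mathfrak p_j$. Hence $L_j$ has colength at most $e$. Whenever $L_j\neq L$ we therefore have $L_j\not\subseteq L$, and we can choose $\beta_j\in L_j^\flat\setminus L^\flat$. Let $\bb$ be the concatenation of the words $\beta_j^m$ over these $j$.

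For $\bg$ as in the statement, $\bg\bb$ lies in $(\mathfrak p_1\cdots\mathfrak p_l)^m$, so it kills $M(V)$. Thus $\bb$, extended by zero, kills $\partial_{\bg}M(V)$ and avoids $L\oplus\sE^m$. Apply Lemma \ref{vanishing}.
\end{proof}

\begin{corollary}\label{local regularity}
Let $M$ be presented in finite degrees and of rank $\leqslant e$. If $(V,L)$ has colength $e$, then $S_{V,L}M$ has finite regularity.
\end{corollary}

\begin{proof}
By Lemma \ref{shift presented}, $N=S_{V,L}M$ is presented in finite degrees. Apply Lemma \ref{nilpotence} to $(V\oplus U,L\oplus U)$ for the finitely many spaces $U=\sH^n$ with $n\leqslant\gd(N)$. A letter on $U$, extended by zero, lies in $(L\oplus U)^\flat$. So all sufficiently long words kill these $N(U)$, and $N$ has finite order. Theorem \ref{finite order} applies.
\end{proof}

\subsection{Reassembling local shifts}
For $e\geqslant0$ define
\[
(\omega_eM)(V)=\bigoplus_{L\subseteq V\text{ of colength }e}M\langle V,L\rangle .
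\]
An embedding $f$ maps the summand indexed by $L$ to the one indexed by $f_*L$. This makes $\omega_eM$ a $\C$-module. The construction is modeled on the sums over Grassmannians that Powell \cite{Po} and Djament \cite{Dj} use in generic representation theory.

The quotient maps $M(V)\to M\langle V,L\rangle$ define a map of $\C$-modules
\[
\Phi:M\longrightarrow\omega_eM .
\]
To see that it is natural, let $f:V\to V'$ be an embedding and let $L'\subseteq V'$ not be of the form $f_*L$. Then $f(V)$ is not full for $L'$, so $M(V)$ maps to zero in $M\langle V',L'\rangle$.

\begin{proposition}\label{approximation}
Let $M$ be presented in finite degrees and of rank $\leqslant e$, where $e\geqslant0$.
\begin{enumerate}
\item $\omega_eM$ has finite regularity.
\item $\ker\Phi$ and $\coker\Phi$ have rank $\leqslant e-1$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) By Corollary \ref{local regularity}, there is a $\rho\geqslant0$ bounding the regularity of $S_{\sH^e,L_0}M$ for the finitely many $L_0\subseteq\sH^e$ of colength $e$.

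Fix $V$. For a subspace $W$, the map $L\mapsto L\cap W$ is a colength-preserving bijection from the submodules of $V$ for which $W$ is full to the submodules of $W$. Hence
\[
K(\omega_eM)(V)=\bigoplus_{L\text{ of colength }e}K(V,L;\cF_L),\qquad \cF_L(W)=M\langle W,L\cap W\rangle .
\]
Each $L$ contains a subspace of genus at least $|V|-e$, by Lemma \ref{colength}. For full $W_0\subseteq W$ with $|W_0|=e$, we have
\[
K[W_0,W;\cF_L]\cong K(S_{W_0,L\cap W_0}M)(W\cap W_0^\perp),
\]
which is $(|W|-e-\rho)$-connective. Proposition \ref{comparison} gives $\reg(\omega_eM)\leqslant e+\rho$.

(2) Fix a marked space $(V,L)$ of colength $e$. The subgroup $(\ker\Phi)(V)$ maps to zero in $M\langle V,L\rangle$. By Lemma \ref{vanishing} it is killed by a word avoiding $L$.

For each submodule $L'\neq L$ of colength $e$, choose a letter $\gamma\in L'^\flat\setminus L^\flat$. Let $m$ be given by Lemma \ref{nilpotence} for $(V,L')$. All the embeddings occurring in $\partial_{\gamma^m}$ carry $L'$ to $L'\oplus\sE^m$. So the lemma says that $\gamma^m$ kills the summand $M\langle V,L'\rangle$ of $(\omega_eM)(V)$.

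The concatenation of these words avoids $L$ and kills $\bigoplus_{L'\neq L}M\langle V,L'\rangle$. Since $M(V)\to M\langle V,L\rangle$ is surjective, this direct sum surjects onto $(\coker\Phi)(V)$. Hence the same word kills $(\coker\Phi)(V)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We first show that every module $M$ presented in finite degrees has finite regularity. Such a module has rank $\leqslant e$ for some $e$, and we use induction on $e$. For $e=-1$ apply Theorem \ref{finite order}.

Let $e\geqslant0$, and use Proposition \ref{approximation}. By Lemma \ref{devissage}(1), $\coker\Phi$ is presented in finite degrees, so it has finite regularity by induction. By Lemma \ref{devissage}(3), $\ker\Phi$ is presented in finite degrees, so it too has finite regularity by induction. The same lemma then shows that $\reg(M)<\infty$.

Now fix $d$. Suppose there were modules $M_1,M_2,\dots$ presented in degrees $\leqslant d$ with unbounded regularities. Homology commutes with direct sums. So $\bigoplus_jM_j$ would be presented in degrees $\leqslant d$ and have infinite regularity, contrary to what was just proved.
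\end{proof}

\section{Applications in representation stability theory}

\subsection{Modules presented in finite degrees}

\begin{proof}[Proof of Corollary \ref{main corollary}]
(1) Closure under extensions follows from the long exact sequence. Closure under cokernels and kernels follows from Lemma \ref{devissage} and Theorem \ref{main}. Let $A\subseteq B$ with $\gd(A)<\infty$ and $B$ presented in finite degrees. Then $B/A$ is presented in finite degrees, and hence so is $A=\ker(B\to B/A)$.

(2) Over a Noetherian coefficient ring, submodules of finitely generated $\VIC(R)$-modules and $\SI(R)$-modules are finitely generated \cite{PS1, PS2}. So finitely generated modules are presented in finite degrees, and Theorem \ref{main} applies.
\end{proof}

\subsection{A quadratic lower bound}
The following example proves Theorem \ref{lower bound}.

\begin{example}
Let $\Lambda$ have prime characteristic $p$ and let $k=\mathbb F_p$. Let $\ell$ be the length of $\Lambda$, and put $\delta=\dim_k\sH$. Write $I(V)$ for the augmentation ideal of the group algebra $k[V]$. Fix $n\geqslant1$ and put $d=2\ell n$.

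Consider $Q(V)=k[V]^{\otimes n}=k[V^n]$. By Lemma \ref{permutation}, $\reg(Q)\leqslant\ell n$. For $1\leqslant j\leqslant n$, let $J_j\subseteq Q$ be obtained by replacing the $j$-th tensor factor with $I^n$. Then $J_j(V)$ is spanned by elements that each involve $2n$ vectors of $V$. By Lemma \ref{permutation}, any $2n$ vectors lie in a subspace of genus at most $d$. So $\gd(J_j)\leqslant d$.

It follows that the source, the target and the cokernel of the diagonal map
\[
\varphi:Q\longrightarrow\bigoplus_{j=1}^nQ/J_j
\]
are presented in degrees $\leqslant d$. Representable modules show that $\rho_\C(d)\geqslant d$. The inequalities in the proof of Lemma \ref{devissage} now give
\[
\gd(\ker\varphi)\leqslant\max\{d,\ \hd_2(\coker\varphi)\}\leqslant\rho_\C(d)+2 .
\]

On the other hand, $\ker\varphi=(I^n)^{\otimes n}$, and multiplication maps this module onto $I^{n^2}$. The algebra $k[V]$ is a polynomial ring in $\delta|V|$ variables modulo their $p$-th powers. So $I(V)^{n^2}\neq0$ exactly when $(p-1)\delta|V|\geqslant n^2$. Therefore $\gd(\ker\varphi)\geqslant n^2/((p-1)\delta)$. For large $n$ this exceeds $d$, and we obtain
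\[
\rho_\C(2\ell n)\geqslant\reg(\coker\varphi)\geqslant\frac{n^2}{(p-1)\delta}-2 .
\]
Since $\rho_\C$ is nondecreasing, Theorem \ref{lower bound} follows. In particular, no bound linear in the degrees of generators and relations can hold for $\VIC(\mathbb F_q)$ or $\SI(\mathbb F_q)$ with arbitrary coefficients.
\end{example}

\begin{thebibliography}{99}

\bibitem{Bak} A. Bak, \emph{$K$-theory of forms}, Annals of Mathematics Studies 98, Princeton University Press, 1981.

\bibitem{Ch} R. Charney, \emph{Homology stability for $\GL_n$ of a Dedekind domain}, Invent. Math. 56 (1980).

\bibitem{CE} T. Church and J. Ellenberg, \emph{Homology of FI-modules}, Geom. Topol. 21 (2017), arXiv:1506.01022.

\bibitem{Dj} A. Djament, \emph{Foncteurs en grassmanniennes, filtration de Krull et cohomologie des foncteurs}, M\'em. Soc. Math. Fr. 111 (2007).

\bibitem{DP} A. Dold and D. Puppe, \emph{Homologie nicht-additiver Funktoren. Anwendungen}, Ann. Inst. Fourier 11 (1961).

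\bibitem{G} W. L. Gan, \emph{A long exact sequence for homology of FI-modules}, arXiv:1602.08873.

\bibitem{GL} W. L. Gan and L. Li, \emph{Bounds on homological invariants of VI-modules}, arXiv:1710.10223.

\bibitem{GT} W. L. Gan and K. Ta, \emph{Bounding regularity of $\VI^m$-modules}, arXiv:2512.25010.

\bibitem{KL} W. van der Kallen and E. Looijenga, \emph{Spherical complexes attached to symplectic lattices}, Geom. Dedicata 152 (2011).

\bibitem{Li} L. Li, \emph{Homological degrees of representations of categories with shift functors}, Trans. Amer. Math. Soc. 369 (2017).

\bibitem{Lo} L. Lov\'asz, \emph{Operations with structures}, Acta Math. Acad. Sci. Hungar. 18 (1967).

\bibitem{MPP} J. Miller, P. Patzt, and D. Petersen, \emph{Representation stability, secondary stability, and polynomial functors}, arXiv:1910.05574.

\bibitem{MPW} J. Miller, P. Patzt, and J. Wilson, \emph{Central stability for the homology of congruence subgroups and the second homology of Torelli groups}, arXiv:1704.04449.

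\bibitem{MW} J. Miller and J. Wilson, \emph{Quantitative representation stability over linear groups}, arXiv:1709.03638.

\bibitem{N} R. Nagpal, \emph{VI-modules in nondescribing characteristic, part I}, Algebra Number Theory 13 (2019), 2151--2189.

\bibitem{Po} G. Powell, \emph{The Artinian conjecture for $I^{\otimes2}$}, J. Pure Appl. Algebra 128 (1998).

\bibitem{PS1} A. Putman and S. Sam, \emph{Representation stability and finite linear groups}, Duke Math. J. 166 (2017), arXiv:1408.3694.

\bibitem{PS2} A. Putman and S. Sam, \emph{VIC-modules over noncommutative rings}, arXiv:2005.07246.

\end{thebibliography}

\end{document}
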